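\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=440pt,textheight=650pt]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbf{m}_{\infty}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stars in the Brownian map and the CRT]{A short proof that the Brownian map and the continuum random tree are starry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

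\begin{abstract}
The Brownian map and the Brownian continuum random tree are the scaling limits of large random planar maps and trees. Troscheit showed that both are almost surely starry, and so admit no quasisymmetric embedding into a doubling metric space. We give a short proof. Along a single line of the underlying tree, the metric of the Brownian map is the tree metric of a Wiener process, up to an error bounded by a quantity independent of that process. Both results therefore follow from one application of Blumenthal's zero--one law.

A separate argument shows that the map built over any excursion function with continuous labels is almost surely starry.
\end{abstract}

\maketitle

\section{Introduction}

Two random metric spaces are central to the study of large random combinatorial objects. The Brownian continuum random tree (CRT) of Aldous \cite{Aldous} describes large random trees. The Brownian map is a quotient of the CRT, and Le Gall \cite{LeGall13} and Miermont \cite{Miermont13} identified it as the scaling limit of random quadrangulations. It is a topological sphere, so one may ask how regular a parametrisation by the round sphere can be.

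Troscheit \cite{Tro} proved that no such parametrisation is quasisymmetric. His theorem says that the CRT and the Brownian map are almost surely \emph{starry}: they contain approximate stars with any number of arms. It follows that all their quasisymmetric images have infinite Assouad dimension. Hughes \cite{Hughes} later showed that the Liouville quantum gravity metrics are not doubling. This recovers the non-embedding statement for the Brownian map through the deep equivalence of Miller and Sheffield \cite{MS}. Hausdorff dimension behaves quite differently: Miller and Tian \cite{MT1,MT2} proved that the two spaces have conformal dimension $1$ and $2$, respectively.

In this article we give a simpler proof of Troscheit's theorem. The argument of \cite{Tro} has two nested stages. It first finds infinitely many disjoint zig-zags in the Brownian excursion, and hence stars in the CRT. It then cuts each star into segments, prescribes the Gaussian labels along every segment, checks independence within and between stars, and applies the Borel--Cantelli lemma a second time.

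Our observation is that stars in the map need not come from stars in the tree. The labels along \emph{one} geodesic of the tree form a Wiener process $W$. On this geodesic the metric $D$ of the map satisfies
\[
 d_W\ \le\ D\ \le\ d_W+2\Delta,
\]
where $d_W$ is the tree metric coded by $W$, and $\Delta$ measures the labels on the side branches and is independent of $W$. Scaling shows that $\Delta=O(\sqrt{\ell})$ on some initial segments of arbitrarily small length $\ell$. On such segments $W$ produces stars whose radius is any prescribed multiple of $\sqrt\ell$, so the error is negligible. A single lemma on the Wiener process thus serves both spaces, and no branching configuration or independence between scales is needed. The term $\Delta$ also accounts explicitly for the side branches, which affect upper bounds on $D$ but are not estimated in \cite{Tro}.

Several ingredients are borrowed. Stars, and the use of zig-zag functions to create them, come from \cite{Tro}. The lower bound on $D$ is the known cactus bound, whose short proof we repeat from Curien and Le Gall \cite{CLG}. Decomposing labels along an ancestral line is standard for the Brownian snake \cite{LeGall99}, and forcing a Gaussian field to follow a large bump is a familiar device in Liouville quantum gravity.

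Section~\ref{sect:dim} recalls why stars obstruct embeddings (Theorem~\ref{thm:qs}). Section~\ref{sect:CRT} treats the CRT (Theorem~\ref{thm:CRT}) and Section~\ref{sect:map} the Brownian map (Theorem~\ref{thm:map}), which completes the proof of the main result (Corollary~\ref{cor:main}). In \cite[Theorem 4.1]{Tro} the conclusion is also stated for maps built over deterministic excursions that contain suitable zig-zags. Section~\ref{sect:general}, on which nothing earlier depends, proves this without the zig-zag hypothesis. Each section closes with the proofs of its statements.

\section{Assouad dimension and stars}\label{sect:dim}

\subsection{Dimension and quasisymmetric mappings}
The \textbf{Assouad dimension} $\dimA X$ of a metric space $(X,d)$ is the infimum of those $s$ for which there is a constant $C$ such that, whenever $0<r<R$, every ball of radius $R$ is covered by at most $C(R/r)^s$ sets of diameter at most $r$. For compact spaces it makes no difference to require $R<1$. A space is \textbf{doubling} exactly when this dimension is finite, and this property passes to subsets; see \cite[Chapter 10]{Heinonen}.

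A homeomorphism $\phi\colon(X,d)\to(X',d')$ is \textbf{quasisymmetric} if some increasing function $\Psi\colon(0,\infty)\to(0,\infty)$ satisfies
\[
 \frac{d'(\phi(x),\phi(y))}{d'(\phi(x),\phi(z))}\le\Psi\Big(\frac{d(x,y)}{d(x,z)}\Big)
 \qquad\text{for all distinct }x,y,z\in X.
\]

\subsection{Starry spaces}
Following \cite{Tro}, points $x_0,\dots,x_n$ form an \textbf{$(A,\eta)$-approximate $n$-star} if, for some $\varrho>0$ and all distinct $i,j\ge1$,
\[
 \varrho\le d(x_0,x_i)\le(1+\eta)\varrho,\qquad (A-\eta)\varrho\le d(x_i,x_j)\le A\varrho .
\]
A space is \textbf{starry} if there are $0<\eta<1$ and $A>1+2\eta$ such that, for every $n$, it contains an $(A_n,\eta)$-approximate $n$-star with $A_n\ge A$. Our proofs give a slightly stronger property, which is easier to state.

\begin{definition}
Points $x_0,\dots,x_n$ form an \textbf{$(n,\eps)$-star} with centre $x_0$ and radius $\rho>0$ if
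\[
 |d(x_0,x_i)-\rho|\le\eps\rho\quad\text{and}\quad|d(x_i,x_j)-2\rho|\le\eps\rho
 \qquad\text{for all distinct }i,j\ge1.
\]
A space is \textbf{sharply starry} if it contains an $(n,\eps)$-star for all $n\in\N$ and $\eps>0$.
\end{definition}

An $(n,\frac15)$-star is an $(\frac{11}4,\frac12)$-approximate $n$-star with $\varrho=\frac45\rho$, so sharply starry spaces are starry. The next statement is \cite[Theorem 2.4]{Tro}, and its proof below is a condensed form of the one given there. It is also a case of the quasisymmetric invariance of doubling \cite{TV}.

\begin{theorem}\label{thm:qs}
Let $(X,d)$ be starry and let $0<\alpha\le1$. Every quasisymmetric image of $(X,d^\alpha)$ has infinite Assouad dimension, and hence lies in no doubling space.
\end{theorem}

\subsection{Proof for Section~\ref{sect:dim}}
\begin{proof}[Proof of Theorem~\ref{thm:qs}]
Replacing $\Psi(t)$ by $\Psi(t^\alpha)$, we may take $\alpha=1$. Put $K=\max\{1,\Psi(2)\}$. Let $y_0,\dots,y_n$ be the image of an approximate star $x_0,\dots,x_n$, and let $R=\max_k d'(y_0,y_k)$. For distinct $i,j\ge1$ and all $k$ we have $d(x_0,x_k)\le2d(x_0,x_i)$ and $d(x_i,x_0)\le d(x_i,x_j)$. Hence
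\[
 R\le K\,d'(y_0,y_i)\le K^2\,d'(y_i,y_j).
\]
So at least $n$ sets of diameter at most $R/(2K^2)$ are needed to cover the closed ball $B(y_0,R)$. Here $n$ is arbitrary and $K$ is fixed.
\end{proof}

\section{The continuum random tree}\label{sect:CRT}

\subsection{Trees coded by functions}
A continuous function $g$ on an interval defines a pseudometric
\[
 d_g(s,t)=d_g(t,s)=g(s)+g(t)-2\min_{[s,t]}g\qquad(s\le t),
\]
which depends only on the increments of $g$ between $s$ and $t$. Clearly
\begin{equation}\label{eq:stable}
 |d_g-d_{\tilde g}|\le4\|g-\tilde g\|_\infty .
\end{equation}
If $g\colon[0,1]\to\R$ attains its minimum at both endpoints, the quotient metric space $T_g$ is a compact $\R$-tree \cite[Theorem 2.1]{DLG}. In particular, any two of its points are joined by a unique geodesic, which lies in every connected set containing both. We use the same letter for a time and for its image in a quotient.

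An \textbf{excursion function} is a continuous function on $[0,1]$ that vanishes at the endpoints and is positive in between. The \textbf{CRT} is $T_\ex$, where $\ex$ is the normalised Brownian excursion. We use the following standard fact.
\begin{itemize}
\item[(AC)] If $0<t_0<t_0+\delta<1$, the law of $(\ex(t_0+s)-\ex(t_0))_{0\le s\le\delta}$ is absolutely continuous with respect to Wiener measure.
\end{itemize}
Indeed, given its values at $t_0$ and $t_0+\delta$, the excursion between these times is a Brownian bridge conditioned to stay positive, an event of positive probability; see \cite[Chapter XII]{RY}.

\subsection{The CRT is starry}

\begin{theorem}\label{thm:CRT}
Almost surely, every non-empty open subset of $T_\ex$ is sharply starry.
\end{theorem}

In particular there are infinitely many approximate $n$-stars for every $n$, as in \cite[Theorem 3.5]{Tro}. The stars come from the following lemma. For the Brownian map it will matter that both the scales $\ell_k$ and the amplitude $\lambda$ can be chosen freely.

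\begin{lemma}\label{lem:wiener}
Let $W$ be a Wiener process on $[0,h]$ and let $\ell_k\to0$ be a deterministic sequence in $(0,h]$. Almost surely, for all $n,\lambda\in\N$ there are infinitely many $k$ for which some $r_1,\dots,r_n\in[0,\ell_k]$ satisfy
\[
 \big|d_W(0,r_i)-\lambda\sqrt{\ell_k}\big|\le4\sqrt{\ell_k},\qquad
 \big|d_W(r_i,r_j)-2\lambda\sqrt{\ell_k}\big|\le4\sqrt{\ell_k}\qquad(i\ne j).
\]
\end{lemma}

\subsection{Proofs for Section~\ref{sect:CRT}}
\begin{proof}[Proof of Lemma~\ref{lem:wiener}]
Fix $n$ and $\lambda$. Put $g(u)=\lambda\sin^2(n\pi u)$ and $u_i=(2i-1)/(2n)$, so that $d_g(0,u_i)=\lambda$ and $d_g(u_i,u_j)=2\lambda$ for $i\neq j$. By scaling, the events
\[
 E_k=\Big\{\max_{0\le u\le1}\big|W(\ell_ku)/\sqrt{\ell_k}-g(u)\big|<1\Big\}
\]
all have the same probability $p$, and $p>0$ because Wiener measure has full support among continuous paths starting at $0$. So infinitely many $E_k$ occur with probability at least $p$. This event is determined by $W$ on an arbitrarily short initial interval, so it has probability one by Blumenthal's zero--one law. On $E_k$, take $r_i=\ell_ku_i$ and apply \eqref{eq:stable}.
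\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CRT}]
Fix a rational $t_0\in(0,1)$ and $0<\delta<1-t_0$. By (AC), the conclusion of Lemma~\ref{lem:wiener} holds for $\ex(t_0+\cdot)-\ex(t_0)$ with $\ell_k=\delta/k$. Thus, for all $n$ and $\lambda$, the point $t_0$ is the centre of arbitrarily small $(n,4/\lambda)$-stars. The rational times are dense in $T_\ex$.
\end{proof}

\section{The Brownian map}\label{sect:map}

\subsection{Construction}
Let $f$ be an excursion function. Its \textbf{labels} are the centred Gaussian process $Z$ on $[0,1]$ with
\[
 \E\big(Z(s)Z(t)\big)=\min_{[s,t]}f\quad(s\le t),\qquad\text{so that}\qquad\E\big(Z(s)-Z(t)\big)^2=d_f(s,t).
\]
The construction takes minima of $Z$, so we always assume, as is implicit in \cite{Tro}, that $Z$ has continuous paths. By Kolmogorov's criterion this can be arranged for every H\"older continuous $f$, and hence for almost every $\ex$. Almost surely $Z(s)=Z(t)$ on a countable dense subset of $\{d_f=0\}$, and so on all of it. Thus $Z$ is also a continuous function on $T_f$.

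Identify $0$ with $1$ to form a circle. If $I,I'$ are the two closed arcs joining $s$ and $t$, put
\[
 D^o(s,t)=Z(s)+Z(t)-2\max\Big\{\min_IZ,\ \min_{I'}Z\Big\}.
\]
A \textbf{chain} is a finite sequence of times in which each step $(u,v)$ is either a \emph{move}, at cost $D^o(u,v)$, or a \emph{jump}, which requires $d_f(u,v)=0$ and is free. Let $D(s,t)$ be the infimum of the costs of chains from $s$ to $t$, and let $(\Phi(f),D)$ be the quotient metric space. Since $D\le D^o$, the projection $[0,1]\to\Phi(f)$ is continuous. The \textbf{Brownian map} is $\M=\Phi(\ex)$, with $Z$ sampled conditionally on $\ex$.

\subsection{Stars in the Brownian map}

\begin{theorem}\label{thm:map}
Almost surely, every non-empty open subset of $\M$ is sharply starry.
\end{theorem}

With Theorems~\ref{thm:qs} and~\ref{thm:CRT} this gives the main result of \cite{Tro}, including its local and snowflaked forms.

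\begin{corollary}\label{cor:main}
Almost surely, the following holds for every non-empty open subset $(U,d)$ of the CRT or of the Brownian map, and every $0<\alpha\le1$. The space $(U,d)$ is starry, and all quasisymmetric images of $(U,d^\alpha)$ have infinite Assouad dimension. In particular $(U,d^\alpha)$ has no quasisymmetric embedding into a Euclidean space, a sphere, a torus, or any other doubling space.
\end{corollary}

We work along one line of the tree. Let $f$ be deterministic, fix $t_0\in(0,1)$ and put $h=f(t_0)$. For $t_0\le t\le1$ and $0\le r\le h$ let
\[
 m(t)=h-\min_{[t_0,t]}f,\qquad\tau(r)=\min\{t\ge t_0:f(t)=h-r\}.
\]
Then $m(\tau(r))=r$ and $\tau(m(t))\le t$. Also $d_f(\tau(r),\tau(r'))=|r-r'|$, so $\tau$ traces the geodesic of $T_f$ from $t_0$ to the root. The point $t$ lies on a side branch attached to this geodesic at $\tau(m(t))$. Split the labels accordingly by setting
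\[
 W(r)=Z(\tau(r))-Z(t_0),\qquad Y(t)=Z(t)-Z(\tau(m(t))),\qquad\Delta(\ell)=\max_{[t_0,\tau(\ell)]}|Y|.
\]

\begin{lemma}\label{lem:line}
The process $W$ is a Wiener process on $[0,h]$, independent of $Y$. For $0\le r\le r'\le\ell\le h$,
\begin{equation}\label{eq:sandwich}
 d_W(r,r')\le D(\tau(r),\tau(r'))\le d_W(r,r')+2\Delta(\ell).
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{equation}\label{eq:quiet}
 \liminf_{\ell\to0}\Delta(\ell)/\sqrt\ell<\infty\qquad\text{almost surely.}
\end{equation}
Then, almost surely, every neighbourhood of $t_0$ in $\Phi(f)$ is sharply starry.
\end{proposition}

For the Brownian excursion, \eqref{eq:quiet} is a consequence of scaling.

\subsection{Proofs for Section~\ref{sect:map}}
We first recall the cactus bound \cite[Section 2.2]{CLG}: if $p$ lies on the geodesic of $T_f$ from $s$ to $t$, then
\begin{equation}\label{eq:cactus}
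 D(s,t)\ge Z(s)+Z(t)-2Z(p).
\end{equation}
To see this, take a chain from $s$ to $t$. The geodesics of $T_f$ between its consecutive points have connected union, so $p$ lies on the geodesic of some step $(u,v)$. Both arcs from $u$ to $v$ have connected image in $T_f$, so both visit $p$. Hence this step costs at least $Z(u)+Z(v)-2Z(p)$, a quantity which is zero for a jump. Every other step costs at least the absolute difference of its labels. Adding the costs gives \eqref{eq:cactus}.

\begin{proof}[Proof of Lemma~\ref{lem:line}]
The process $W$ is continuous, centred and Gaussian, with $W(0)=0$ and $\E(W(r)-W(r'))^2=|r-r'|$. So it is a Wiener process. For $t\ge t_0$, computing the minimum of $f$ between $t$ and $\tau(r)$ gives
\[
 \E\big(Z(t)Z(\tau(r))\big)=h-\max\{m(t),r\}.
\]
This is unchanged when $t$ is replaced by $\tau(m(t))$. Hence $Y(t)$ is uncorrelated with every $Z(\tau(r))$, including $Z(\tau(0))=Z(t_0)$. The jointly Gaussian processes $Y$ and $W$ are therefore independent.

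The lower bound in \eqref{eq:sandwich} is \eqref{eq:cactus} with $p=\tau(q)$, where $q$ minimises $W$ on $[r,r']$. For the upper bound, let $t\in[\tau(r),\tau(r')]$. Then $m(t)\in[r,r']$, so
\[
 Z(t)-Z(t_0)=W(m(t))+Y(t)\ge\min_{[r,r']}W-\Delta(\ell).
\]
Thus $D^o(\tau(r),\tau(r'))\le d_W(r,r')+2\Delta(\ell)$, and $D\le D^o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Condition on $Y$, and choose $C<\infty$ and $\ell_k\to0$ with $\Delta(\ell_k)\le C\sqrt{\ell_k}$. By independence $W$ is still a Wiener process, so Lemma~\ref{lem:wiener} applies to these scales. By \eqref{eq:sandwich}, for all $n,\lambda$ and infinitely many $k$, the points $t_0,\tau(r_1),\dots,\tau(r_n)$ form an $(n,(4+2C)/\lambda)$-star of radius $\lambda\sqrt{\ell_k}$. Since $C$ does not depend on $\lambda$, it remains to take first $\lambda$ and then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
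The rational times are dense in $\M$. So it suffices to verify \eqref{eq:quiet} for a fixed rational $t_0\in(0,1)$ and almost every $f=\ex$. Fix $0<\delta<1-t_0$, and for $0<s\le\delta$ put
\[
 Q(s)=\frac{\max_{[t_0,t_0+s]}Z-\min_{[t_0,t_0+s]}Z}{\sqrt{m(t_0+s)}},
\]
with $Q(s)=\infty$ if the denominator vanishes. Each $Y(t)$ is a difference of two values of $Z$ on $[t_0,t]$. Hence $\Delta(\ell)/\sqrt\ell\le Q(s)$ when $\ell=m(t_0+s)>0$, and it is enough to show that $\liminf_kQ(\delta/k)<\infty$ almost surely.

This event involves only the increments of $\ex$ and $Z$ on $[t_0,t_0+\delta]$, and the former determine the conditional law of the latter. By (AC) we may therefore replace $\ex$ on this interval by a Wiener process $\beta$, and $Z$ by a continuous process whose increments, given $\beta$, are centred Gaussian with variance $d_\beta$. Scaling time from $t_0$ by $c$ now scales the increments of $(\beta,Z)$ by $(c^{1/2},c^{1/4})$ in law. So $Q(s)$ is almost surely finite and its law does not depend on $s$. By Fatou's lemma,
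\[
 \Prob\Big(\liminf_kQ(\delta/k)>C\Big)\le\Prob\big(Q(\delta)>C\big)\longrightarrow0\qquad\text{as }C\to\infty.\qedhere
\]
\end{proof}

\section{Maps over arbitrary excursion functions}\label{sect:general}

The proof for the CRT and the Brownian map is now complete. We finish with deterministic excursion functions. The following contains \cite[Theorem 4.1]{Tro}, where $f$ is also assumed to approximate zig-zag functions on infinitely many intervals.

\begin{theorem}\label{thm:general}
For every excursion function $f$ with continuous labels, $\Phi(f)$ is almost surely sharply starry.
\end{theorem}

Only the case in which \eqref{eq:quiet} fails needs a new idea. The side branches then carry many high labels, which give many points at comparable distances. Planarity supplies a centre for them.

\begin{lemma}\label{lem:planar}
Fix a realisation of $Z$. Suppose that for every $N$ there are $M>0$ and $N$ points of $\Phi(f)$ with all mutual distances in $[M/2,4M]$. Then $\Phi(f)$ is sharply starry.
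\end{lemma}

Its proof passes to almost equidistant points, as in \cite{Hughes}, and then uses the classical count of crossings in a drawing of a complete graph. Besides Ramsey's theorem, this section uses two textbook facts.
\begin{itemize}
\item[(K)] For every continuous map from the complete graph $K_5$ to the plane, the images of some two edges with no common vertex intersect \cite[Theorem 5.1.1]{Matousek}.
\item[(G)] For a continuous centred Gaussian process $V$ on a compact interval, $\max V$ is square integrable and $\Var(\max V)\le\max_t\Var V(t)$; see \cite[Theorem 5.8]{BLM}.
\end{itemize}

\subsection{Proofs for Section~\ref{sect:general}}
Both proofs use the fact that interlaced geodesics meet:
\begin{equation}\label{eq:cross}
 \text{if }s\le u\le t\le v,\text{ the geodesics of $T_g$ from $s$ to $t$ and from $u$ to $v$ intersect.}
\end{equation}
Indeed, a minimiser $p$ of $g$ on $[u,t]$ satisfies $d_g(s,p)+d_g(p,t)=d_g(s,t)$ and $d_g(u,p)+d_g(p,v)=d_g(u,v)$.

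\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Cutting the circle at a minimum of $Z$ turns $D^o$ into the tree metric of the shifted labels. So $D^o$ defines an $\R$-tree $T'$, and the natural map $T'\to\Phi(f)$ is $1$-Lipschitz. Following a geodesic of $T'$ at each move turns a chain into a path in $\Phi(f)$ whose length is at most the cost.

Glue two discs along the circle to form a sphere. Draw each chain there, with jumps as straight chords in one disc and moves as straight chords in the other. If the drawings of two chains meet, then the chains share a point or contain two interlaced steps of the same kind. In the second case apply \eqref{eq:cross}, in $T'$ for moves and in $T_f$ for jumps (whose geodesics are single points). In every case the two paths meet in $\Phi(f)$. Finitely many chords do not cover the sphere, so (K) applies: if five points are joined pairwise by chains, then two of the paths with no common endpoint meet.

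Fix $n\ge2$ and $0<\eps<1$. Colour each pair of the given points by the integer part of $\log_{1+\eps/2}$ of its distance. The number of colours is bounded in terms of $\eps$. By Ramsey's theorem, for every $N$ there are $\rho>0$ and points $y_1,\dots,y_N$ with
\[
 2\rho\le D(y_i,y_j)<(2+\eps)\rho\qquad(i\ne j).
\]
Join each pair by a chain of cost less than $(2+\eps)\rho$, with path $\gamma_{ij}$. For $k\notin\{i,j\}$, call $y_k$ \emph{near} $\gamma_{ij}$ if it is within $(1+\eps/2)\rho$ of this path. Every point of a path is within that distance of one of its ends. Hence any five indices include $i,j,k$ with $y_k$ near $\gamma_{ij}$. If $L$ is the largest number of points near one path, then
\[
 \binom N5\le\binom N2L\binom{N-3}2,\qquad\text{that is,}\qquad L\ge\frac{N-2}{30}.
\]
Each path is covered by $\lceil6/\eps\rceil$ balls of radius $\eps\rho/2$. So for large $N$, some $n$ of the points $y_k$ lie within $(1+\eps)\rho$ of a single point $x_0$. They are $2\rho$-separated, so each is at distance at least $(1-\eps)\rho$ from $x_0$. Together with $x_0$ they form an $(n,\eps)$-star.
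\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t_0$ maximise $f$. Put $V=Z-Z(t_0)$ and, for $0<\ell\le h$,
\[
 I=[t_0,\tau(\ell)],\qquad\mu(J)=\E\max_JV,\qquad M=M(\ell)=\mu(I).
\]
By symmetry $\E\Delta(\ell)\le\E(\max_IV-\min_IV)=2M$. If $\liminf_{\ell\to0}M/\sqrt\ell<\infty$, Fatou's lemma gives \eqref{eq:quiet}, and Proposition~\ref{prop:criterion} applies.

Suppose instead that $M/\sqrt\ell\to\infty$, and fix $N$. On $I$ we have $h-\ell\le f\le h$, so $\Var V(t)=d_f(t_0,t)\le2\ell$. By (G), the maximum of $V$ over any closed subinterval of $I$ has variance at most $2\ell$.

The function $\mu(J)$ is continuous in the endpoints of $J$ and vanishes on points. Starting from the left end of $I$, cut off consecutive closed intervals $J_1,J_2,\dots$ with $\mu(J_i)=M/2$ for as long as possible. If fewer than $N$ are obtained, then $I$ is a union of at most $N$ intervals with $\mu\le M/2$, and the variance bound gives
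\[
 M\le M/2+N\sqrt{2\ell}.
\]
This is false for small $\ell$, so $J_1,\dots,J_N$ exist. Let $u_i$ be the right endpoint of $J_i$, which is deterministic, and let $y_i$ maximise $V$ on $J_i$.

Along the geodesic $\Gamma_i$ of $T_f$ from $t_0$ to $u_i$, the process $V$ is a Wiener process run for time at most $2\ell$. This and Chebyshev's inequality show that, with probability tending to one as $\ell\to0$,
\[
 \max_{\Gamma_i}V\le\tfrac18M,\qquad|V(y_i)-\tfrac12M|\le\tfrac18M\qquad(1\le i\le N),\qquad\min_IV\ge-\tfrac98M .
\]
For $i<j$ we have $t_0\le y_i\le u_i\le y_j$, so the geodesic from $y_i$ to $y_j$ meets $\Gamma_i$ by \eqref{eq:cross}. On the event above, \eqref{eq:cactus} and $D\le D^o$ give
\[
 \tfrac12M\le V(y_i)+V(y_j)-2\max_{\Gamma_i}V\le D(y_i,y_j)\le V(y_i)+V(y_j)-2\min_IV\le4M .
\]
Letting $\ell\to0$ for each $N$ shows that the hypothesis of Lemma~\ref{lem:planar} holds almost surely.
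\end{proof}

\end{document}
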